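\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\tC}{{\widetilde C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\pf}{{\mathbf p}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\title{Theta-duality on Prym varieties via Pfaffians}
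\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tC\to C$ be a connected \'etale double cover of a non-hyperelliptic curve of genus at least $4$. We give a short proof of the theorem of Lahoz and Naranjo that the Abel--Prym curve $\tC$ and the Brill--Noether locus $V^2$ are theta-dual to each other as schemes. One equality is read off from the kernel of an alternating matrix, and the other from two Leray spectral sequences. We deduce their Torelli theorem, and we show that the duality requires the Pfaffian scheme structure on $V^2$.
\end{abstract}

\maketitle

\section*{Introduction}

The theta-dual $T(Y)$ of a subscheme $Y$ of a principally polarized abelian variety parametrizes the translates of the theta divisor that contain $Y$. Pareschi and Popa \cite{PP} gave it a scheme structure. In a Jacobian of dimension $g$, the curve and the locus $W_{g-2}$ are theta-dual to each other.

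In the Prym variety of an \'etale double cover $\tC\to C$, the corresponding pair consists of the Abel--Prym curve $\tC$ and the Brill--Noether locus $V^2$ of Welters \cite{W1}. Their set-theoretic duality in genus $5$ goes back to Izadi \cite{Iz}. Casalaina-Martin, Lahoz and Viviani \cite{CLV} showed in every genus that $T(\tC)=V^2$ as sets and computed the dimension of this locus. Lahoz and Naranjo \cite{LN} then obtained the duality for schemes, and derived from it a Torelli theorem for the variety $X^-$ of odd special divisors. We give a simpler proof of their two theorems.

\begin{thmABC}\label{ThmA}
Let $C$ be a smooth projective non-hyperelliptic curve of genus $g\ge4$, and let $\tC\to C$ be a connected \'etale double cover. Then $T(\tC)=V^2$ and $T(V^2)=\tC$ as schemes.
\end{thmABC}

\begin{thmABC}\label{ThmB}
Two covers as in Theorem \ref{ThmA}, with $g>4$, are isomorphic if their varieties $X^-$ are isomorphic.
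\end{thmABC}

One point in the statement needs care. We give $V^2$ the Pfaffian structure of De Concini and Pragacz \cite{DP}, which for $g>4$ is the reduced structure. The definition in \cite[\S1.1]{LN} is instead Welters' determinantal one, although $V^2$ is asserted to be reduced in \cite[\S4.1]{LN}. We show in Section \ref{sec:welters} that the two structures agree exactly away from $V^4$, and that both equalities are false for the determinantal one when $V^4\neq\emptyset$. Thus Theorem \ref{ThmA} gives the literal statement of \cite{LN} for every cover for which that statement is true, and its corrected form for all the others.

We now compare the methods. In \cite{LN} the first equality is obtained from Fourier--Mukai transforms of ideal sheaves, a biduality spectral sequence and Fitting ideals. The second uses the Evans--Griffith syzygy theorem, Grothendieck--Verdier duality, a Chern class computation and Mukai's inversion theorem. We replace these steps by two observations.

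First, the cohomology of the line bundles of norm $\omega_C$ with odd $h^0$ is locally computed by an alternating matrix of odd size. The theta function restricted to $\tC$ is a vector in the kernel of this matrix, and so it is the vector of Pfaffians up to a unit. This gives $T(\tC)=V^2$. Second, the cokernel of the same matrix is the ideal of $V^2$. A theta function vanishing on $V^2$ therefore lifts to a class in $H^1$ of a family of degree zero line bundles. Such a class is killed by the ideal of $\tC$, and this gives $T(V^2)=\tC$.

The alternating matrix comes from Mumford \cite{M2} (see also \cite{DP}), and the Pfaffian complex is that of Buchsbaum and Eisenbud \cite{BE}. The description of the ideal of $V^2$ as a direct image (Proposition \ref{prop:ideal}) was found in \cite[\S3]{LN}; here it has a direct proof. The comparison of two Leray sequences is the low-degree part of Mukai's inversion, and is analogous to the computation of the cohomology of Picard bundles in \cite[\S4]{Mk}. The lemmas of Section \ref{sec:prelim} are known, and we include their proofs. No result of \cite{LN} or \cite{CLV} is assumed.

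\section{Preliminaries and notation}\label{sec:prelim}

We work over an algebraically closed field $k$ of characteristic different from $2$. Points are closed points. Throughout, $\pi:\tC\to C$ is as in Theorem \ref{ThmA} and $\sigma$ is the covering involution.

\subsection{Prym varieties}
We use the following standard facts; see \cite{M2,M3,W2} and \cite[Ch.~12]{BL}. The kernel of $\Nm:J\tC\to JC$ is the disjoint union of the Prym variety $P$, of dimension $g-1$, and a coset $P'$. The fibre $\Nm^{-1}(\omega_C)$ is the disjoint union of two $P$-torsors $P^+$ and $P^-$, on which $h^0$ is even and odd respectively. Their points satisfy $L\otimes\sigma^*L\cong\omega_\tC$, and tensor product maps $P^-\times P'$ to $P^+$. The reduced divisor
\[
\Xi=\{L\in P^+\mid h^0(L)>0\}
\]
defines a principal polarization, whose numerical class on any $P$-torsor we denote by $\xi$. Since $C$ is not hyperelliptic, the Abel--Prym map
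\[
j:\tC\to P',\qquad x\mapsto\cO_\tC(\sigma x-x),
\]
is a closed embedding. We identify $\tC$ with its image, which has degree $\xi\cdot\tC=2g-2$.

Let $X^-\subset\tC^{(2g-2)}$ be the reduced subscheme of divisors $D$ with $\cO_\tC(D)\in P^-$. The Abel map $f:X^-\to P^-$ is surjective with fibres $|L|$, and the norm is a finite map $X^-\to|\omega_C|$. For even $r$ we put $V^r=\{L\in P^-\mid h^0(L)\ge r+1\}$.

\subsection{Theta-duals}
Let $\Theta\subset P^-\times P'$ be the pull-back of $\Xi$ under tensor product. Put $\cT=\cO(\Theta)$ and let $\theta$ be its canonical section. For $a\in P'$, the restriction $\cT_a$ of $\cT$ to $P^-\times\{a\}$ has class $\xi$.

\begin{defn}
The \emph{theta-dual} of a closed subscheme $Y\subset P'$ is the closed subscheme $T(Y)\subset P^-$ such that a morphism $S\to P^-$ factors through $T(Y)$ if and only if $\theta$ pulls back to zero on $S\times Y$. For $Z\subset P^-$ one defines $T(Z)\subset P'$ in the same way.
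\end{defn}

After a choice of origins this is the definition used in \cite{LN}. The scheme exists and agrees with that of \cite{PP}, by \cite[Props.~2.5 and 2.6]{GL}. By definition,
\begin{equation}\label{eq:sym}
Z\subset T(Y)\iff Z\times Y\subset\Theta\iff Y\subset T(Z).
\end{equation}

Let $\cN$ be the restriction of $\cT$ to $P^-\times\tC$, and let $q:P^-\times\tC\to P^-$ be the projection. We keep the letter $\theta$ for all restrictions of $\theta$. The next lemma is \cite[Lemmas 1.1 and 2.1]{CLV}.

\begin{lem}\label{lem:sets}
We have $T(\tC)=V^2$ as sets, and $\cN|_{\{L\}\times\tC}\cong L$ for all $L\in P^-$.
\end{lem}

\begin{proof}
Since $h^0(L(\sigma x-x))$ is even, it is positive if and only if $h^0(L(-x))>0$. So the zeros of $\theta$ on $\{L\}\times\tC$ are the points $x$ with $h^0(L(-x))>0$. They fill $\tC$ if and only if $h^0(L)\ge2$, that is, $h^0(L)\ge3$.

A general canonical divisor of $C$ is reduced, and $\dim P^-=\dim|\omega_C|$. As $X^-\to|\omega_C|$ is finite, the system $|L|$ consists of a single reduced divisor $D$ for general $L\in P^-$. The divisor of $\theta$ on $\{L\}\times\tC$ then has support $D$ and degree $2g-2$, so it equals $D$. Hence $\cN|_{\{L\}\times\tC}\cong L$ for general $L$, and by continuity for all $L$.
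\end{proof}

\subsection{The Pfaffian structure on $V^2$}\label{sec:pf}
Fix $L\in P^-$. Let $(R,\fm)$ be the local ring of $P^-$ at $L$, and put $n=h^0(L)$, an odd number.

\begin{lem}[Mumford]\label{lem:matrix}
There is an alternating $n\times n$ matrix $A$ with entries in $\fm$ such that, functorially in the $R$-algebra $R'$,
\[
H^0(\tC_{R'},\cN)\cong\ker(A\otimes R'),\qquad H^1(\tC_{R'},\cN)\cong\coker(A\otimes R').
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:sets} and the seesaw principle, the norm is a nondegenerate $\omega_C$-valued quadratic form on the rank two bundle $\cE=\pi_*\cN$ over $C_R$. Let $D$ be a reduced divisor of large degree on $C$. The sum of the residues along $D$ gives a nondegenerate quadratic form on $U=H^0(\cE(D)/\cE(-D))$. The direct summands
\[
U_1=H^0(\cE(D)),\qquad U_2=H^0(\cE/\cE(-D))
\]
are Lagrangian, the first by the residue theorem. The complex $U_1\to U/U_2$ computes the cohomology of $\cN$ after any base change.

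Modulo $\fm$, the $U_i$ meet in $H^0(L)$. Choose summands $H_i\subset U_i$ lifting complements of $H^0(L)$. They are perfectly paired, so $U=H\oplus H^\perp$ with $H=H_1\oplus H_2$, and $U_i=H_i\oplus U_i'$ with $U_i'=U_i\cap H^\perp$. Discarding the isomorphism $H_1\to H/H_2$ leaves the complex $U_1'\to H^\perp/U_2'$.

The $U_i'$ are Lagrangians of rank $n$ in $H^\perp$ that agree modulo $\fm$. Choose a Lagrangian complement of $U_2'$ and identify it with the dual of $U_2'$. Then $U_1'$ is the graph of an alternating map $A:U_2'\to(U_2')^\vee$ vanishing modulo $\fm$, and the complex is $A$.
\end{proof}

Let $A_i$ be obtained from $A$ by deleting the $i$-th row and column. Put
\[
p_i=(-1)^{i+1}\Pf(A_i),\qquad \pf=(p_1,\dots,p_n)^t,\qquad I=(p_1,\dots,p_n)\subset R,
\]
with $p_1=1$ if $n=1$. The row expansion of a Pfaffian gives $A\pf=0$, and hence $\pf^tA=0$. The ideal $I$ vanishes exactly where $\rk A\le n-3$, that is, on $V^2$.

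\begin{defn}
We give $V^2$ the scheme structure whose ideal at each $L\in P^-$ is $I$.
\end{defn}

This is the structure of \cite{DP}. The proof of Theorem \ref{thm:first} shows again that these ideals are independent of the choices and are the stalks of an ideal sheaf.

\subsection{The dimension of $V^2$}
The following count goes back to \cite[\S\S6--7]{M3}. It is applied to $V^2$ in \cite[\S2]{CLV}, \cite[\S4.1]{LN} and \cite[\S3]{Ho}.

\begin{lem}\label{lem:dim}
We have $\dim V^2\le g-4$. If $g>4$, then $V^2$ is smooth outside a closed subset of dimension at most $g-5$.
\end{lem}

\begin{proof}
Let $\Sigma\subset P^-$ be the closed set of line bundles $\pi^*M(B)$ with $h^0(C,M)\ge2$ and $B\ge0$. Such a bundle is determined, up to finitely many choices, by $M\in W^1_d(C)$ and $\pi_*B\in|\omega_C\otimes M^{-2}|$, where $2\le d\le g-1$. If $d=g-1$, then $M$ is a theta-characteristic and there are finitely many possibilities. If $d<g-1$, the theorems of Martens and Clifford for the non-hyperelliptic curve $C$ (see \cite{ACGH} and \cite[Appendix]{M3}) give
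\[
\dim W^1_d(C)\le d-3,\qquad \dim|\omega_C\otimes M^{-2}|\le g-2-d .
\]
Thus $\dim\Sigma\le\max(0,g-5)$.

Now let $L\in V^2\setminus\Sigma$ and $n=h^0(L)$. Near $L$, the entries of $A$ define the scheme $W^{n-1}_{2g-2}(\tC)\cap P^-$. By \cite[(1.9)]{W1}, its tangent space at $L$ is the annihilator of the image of
\[
\mu:\textstyle\bigwedge^2H^0(L)\to H^0(\omega_\tC)^-,\qquad s\wedge t\mapsto s\,\sigma^*t-t\,\sigma^*s .
\]
If $\mu(s\wedge t)=0$ with $s,t$ independent, then $s/t$ is the pull-back of a nonconstant function on $C$. Its polar divisor is contained in the divisor of $t$, so $L\in\Sigma$, a contradiction. Hence $\ker\mu$ meets the cone of decomposable vectors, which has dimension $2n-3$, only at $0$. Therefore $\rk\mu\ge2n-3$.

So outside $\Sigma$ the locus $\{h^0=n\}$ has codimension at least $3$ for $n=3$, and at least $7$ for $n\ge5$. For $n=3$ the ideal $I$ is generated by the three entries of $A$ above the diagonal, and their differentials are independent. Hence $V^2$ is smooth outside $\Sigma\cup V^4$. Both statements follow.
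\end{proof}

\subsection{Cohomology on abelian varieties}
Let $Y$ be an abelian variety of dimension $m$, with Poincar\'e bundle $\cP$ on $Y\times\Pic^0Y$. We need two facts from \cite[\S\S13, 16]{M1}.
\begin{enumerate}
\item[(a)] If $N^{-1}$ is ample, then $H^i(Y,N)=0$ for $i<m$.
\item[(b)] Let $h:S\to\Pic^0Y$ be a morphism and $r:Y\times S\to S$ the projection. Then every $R^ir_*(1\times h)^*\cP$ is killed by the ideal of the scheme $h^{-1}(0)$.
\end{enumerate}
For (b), recall that the only nonzero direct image of $\cP$ on $\Pic^0Y$ is the skyscraper sheaf $k(0)$, in degree $m$. A finite free complex computing these direct images locally is thus a resolution of $k(0)$. After base change its cohomology sheaves are $\mathcal Tor_{m-i}(k(0),\cO_S)$, and these are killed by the ideal of $0$.

\section{The theta-dual of the Abel--Prym curve}

In this section we prove the first equality of Theorem \ref{ThmA}. We keep the notation of \S\ref{sec:pf}.

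\begin{lem}\label{lem:BE}
The complex
\[
0\longrightarrow R\xrightarrow{\ \pf\ }R^n\xrightarrow{\ A\ }R^n\xrightarrow{\ \pf^t\ }R
\]
is exact. In particular $\ker A=R\,\pf$ and $\coker A\cong I$.
\end{lem}

\begin{proof}
Where $p_i$ is a unit, $A_i$ is invertible and the complex is split exact. By Lemma \ref{lem:dim}, the complex is therefore exact at all primes of height at most $2$. Over a regular local ring, a complex of finite free modules of length $3$ with this property is exact, by the acyclicity lemma \cite[Lemma 20.11]{Ei}.
\end{proof}

\begin{thm}\label{thm:first}
We have $T(\tC)=V^2$ as schemes, and $\theta$ defines an isomorphism $\cO_{P^-}\cong q_*\cN$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:matrix}, the section $\theta$ of $\cN$ corresponds to a vector $v\in\ker A$. For an ideal $\mathfrak a\subset R$, it vanishes on $\tC_{R/\mathfrak a}$ if and only if $v\equiv0$ modulo $\mathfrak a$. So the coordinates of $v$ generate the ideal of $T(\tC)$ at $L$.

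By Lemma \ref{lem:BE} we have $v=u\,\pf$ with $u\in R$, so this ideal is $uI$. By Lemmas \ref{lem:sets} and \ref{lem:dim}, $T(\tC)$ contains no divisor. Hence $u$ is a unit. Thus the ideal of $T(\tC)$ is $I$, and $v$ is a basis of $\ker A$.
\end{proof}

\section{The theta-dual of $V^2$}

We first write the ideal of $V^2$ as a direct image, and then use this to finish the proof of Theorem \ref{ThmA}. Pull-backs along projections are omitted from the notation.

\subsection{The ideal of $V^2$}
Put $\cM=\cN^{-1}\otimes\omega_\tC$, a line bundle on $P^-\times\tC$.

\begin{prop}\label{prop:ideal}
We have $R^1q_*\cM\cong\cI_{V^2}$ and $q_*\cM\cong\cQ^{-1}$, where $\cQ$ is a line bundle of class $2\xi$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:sets} and the seesaw principle, $\cN\otimes\sigma^*\cN\cong\cQ\otimes\omega_\tC$ for a line bundle $\cQ$ on $P^-$. Restricting to $P^-\times\{x\}$ shows that $\cQ\cong\cT_{j(x)}\otimes\cT_{j(\sigma x)}$ has class $2\xi$. As $\cM\cong\sigma^*\cN\otimes\cQ^{-1}$, we get
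\[
R^iq_*\cM\cong R^iq_*\cN\otimes\cQ^{-1}.
\]
For $i=0$ this is $\cQ^{-1}$, by Theorem \ref{thm:first}.

For $i=1$, Lemma \ref{lem:BE} shows that $\cG=R^1q_*\cM$ is locally isomorphic to $\cI_{V^2}$. Since $V^2$ has codimension at least $2$, the bidual $\cG^{\vee\vee}$ is a line bundle and the natural map identifies $\cG$ with $\cI_{V^2}\cdot\cG^{\vee\vee}$. Finally, relative Serre duality and Theorem \ref{thm:first} give $\cG^\vee\cong q_*\cN\cong\cO_{P^-}$.
\end{proof}

\subsection{The second equality}

\begin{thm}\label{thm:second}
We have $T(V^2)=\tC$ as schemes.
\end{thm}

\begin{proof}
Theorem \ref{thm:first} and \eqref{eq:sym} give $\tC\subset T(V^2)$. For the converse, let $S=\Spec B$ be an affine open subscheme of $T(V^2)$, and let $J\subset B$ be the ideal of $\tC\cap S$. We must show that $J=0$.

Let $\cT_S$ be the restriction of $\cT$ to $P^-\times S$. By the definition of $T(V^2)$, we have
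\[
\theta\in H^0(P^-\times S,\ \cI_{V^2}\otimes\cT_S).
\]
We study the $B$-module $H^1(\cF)$, where $\cF=\cM\otimes\cT_S$ on $P^-\times\tC\times S$, by means of two projections.

\smallskip
\emph{Step 1. The section $\theta$ lifts to $H^1(\cF)$.}
Project to $P^-\times S$. By Proposition \ref{prop:ideal} and flat base change, the Leray spectral sequence gives an exact sequence of $B$-modules
\[
H^1(\cF)\longrightarrow H^0(P^-\times S,\ \cI_{V^2}\otimes\cT_S)\longrightarrow H^2(P^-\times S,\ \cQ^{-1}\otimes\cT_S).
\]
For $a\in S$ the line bundle $\cQ^{-1}\otimes\cT_a$ has class $-\xi$. As $\dim P^-=g-1\ge3$, its $H^2$ vanishes by (a). Since $S$ is affine, the last term of the sequence is zero.

\smallskip
\emph{Step 2. The ideal $J$ kills $H^1(\cF)$.}
Let $r$ be the projection to $\tC\times S$. The restriction of $\cF$ to the fibre over $(x,a)$ is $\cT_a\otimes\cT_{j(x)}^{-1}$. So, up to a line bundle on $\tC\times S$, the bundle $\cF$ is the pull-back of the Poincar\'e bundle under
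\[
h:\tC\times S\to P\cong\Pic^0(P^-),\qquad (x,a)\mapsto a-j(x).
\]
(Apply the seesaw principle over $\tC\times P'$ and restrict to $\tC\times S$. The isomorphism is given by the principal polarization.)

The scheme $\Gamma=h^{-1}(0)$ projects isomorphically onto $\tC\cap S$. Hence $\Gamma$ is affine and $J\cO_\Gamma=0$. By (b), each $R^ir_*\cF$ is an $\cO_\Gamma$-module, so it has no higher cohomology and is killed by $J$. Thus $H^1(\cF)=H^0(R^1r_*\cF)$ is killed by $J$.

\smallskip
The two steps give $J\theta=0$ in $H^0(P^-\times S,\cT_S)$. For $a\in S$, choose $L\in P^-$ with $(L,a)\notin\Theta$. Then $\theta$ generates $\cT_S|_{\{L\}\times S}$ near $a$, so $J$ vanishes near $a$. Hence $J=0$.
\end{proof}

Theorems \ref{thm:first} and \ref{thm:second} together are Theorem \ref{ThmA}.

\section{The Torelli theorem}

In this section $g>4$.

\subsection{The cycle $V^2$}

\begin{lem}\label{lem:red}
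The scheme $V^2$ is reduced and Cohen--Macaulay, of pure codimension $3$. Its numerical class is $\xi^3/3$.
\end{lem}

\begin{proof}
At a point of $V^2$, the ring $R/I$ has projective dimension at most $3$ by Lemma \ref{lem:BE}, and codimension at least $3$ by Lemma \ref{lem:dim}. So it is Cohen--Macaulay of pure codimension $3$. It is generically reduced by Lemma \ref{lem:dim}, and hence reduced. By \cite[Thm.~9]{DP}, the class of $V^2$ is $2\xi^3/3!$ whenever $V^2$ has pure codimension $3$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmB}}
We follow the plan of \cite[\S4.2]{LN}, with direct arguments in place of the results of Ran \cite{Ra} and Welters \cite{W2} used there. Index the two covers by $i=1,2$, and suppose that $X_1^-\cong X_2^-$.

\smallskip
\emph{Step 1. The pair $(P^-,V^2)$.}
The map $f:X^-\to P^-$ contracts every rational curve, and its fibres over $V^2$ are projective spaces of positive dimension. Over $P^-\setminus V^2$ it is an isomorphism, with inverse given by the relative divisor $\Theta\cap(P^-\times\tC)$. So $P^-\setminus V^2$ is isomorphic to the complement in $X^-$ of the union of all rational curves. We obtain an isomorphism $P_1^-\setminus V_1^2\cong P_2^-\setminus V_2^2$.

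A rational map from a smooth variety to an abelian variety is a morphism. Hence this isomorphism extends to an isomorphism $\psi:P_1^-\to P_2^-$, and the two genera are equal. By Lemma \ref{lem:red}, $\psi(V_1^2)=V_2^2$ as schemes.

\smallskip
\emph{Step 2. The polarization.}
Identify the $P_i^-$ by $\psi$, and put $m=g-1\ge4$ and $d_s=\xi_1^{m-s}\xi_2^s$. Lemma \ref{lem:red} gives $\xi_1^3=\xi_2^3$, so $d_3=d_0$ and $d_4=d_1$. The Hodge inequalities $d_s^2\ge d_{s-1}d_{s+1}$ for ample classes give
\[
\frac{d_1}{d_0}\ge\frac{d_2}{d_1}\ge\frac{d_3}{d_2}\ge\frac{d_4}{d_3}=\frac{d_1}{d_0}.
\]
So these ratios are equal, and they equal $1$ because $d_3=d_0$. Thus $\delta=\xi_1-\xi_2$ satisfies $\delta\,\xi_1^{m-1}=\delta^2\xi_1^{m-2}=0$. By the Hodge index theorem, $\delta$ is numerically trivial. Hence $\psi$ maps theta divisors to theta divisors.

\smallskip
\emph{Step 3. The curve.}
Let $\psi_0:P_1\to P_2$ be the group isomorphism underlying $\psi$. Choose $a_i\in P_i'$ such that $\psi$ maps the fibre of $\Theta_1$ over $a_1$ to the fibre of $\Theta_2$ over $a_2$. Define $\psi':P_1'\to P_2'$ by $\psi'(a_1+c)=a_2+\psi_0(c)$. Then $\psi\times\psi'$ maps $\Theta_1$ to $\Theta_2$. By Theorem \ref{ThmA}, $\psi'$ maps $\tC_1=T(V_1^2)$ isomorphically onto $\tC_2=T(V_2^2)$. We identify both curves with one curve $\tC$, so that $j_2=\psi'\circ j_1$.

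\smallskip
\emph{Step 4. The involution.}
The homomorphism $J\tC\to P_i$ induced by $j_i$ is $\sigma_i-1$. Hence $\sigma_2-1=\psi_0\circ(\sigma_1-1)$. So the finite group $G=\langle\sigma_1,\sigma_2\rangle$ acts trivially on the $g$-dimensional abelian variety $\pi_1^*JC_1$. The endomorphism $\sum_{\gamma\in G}\gamma$ factors through $J(\tC/G)$ and acts on $\pi_1^*JC_1$ as multiplication by $|G|$. Therefore $\tC/G$ has genus at least $g$. The Hurwitz formula gives $4g-4\ge|G|(2g-2)$, so $|G|=2$ and $\sigma_1=\sigma_2$. \qed

\section{The determinantal structure on $V^2$}\label{sec:welters}

We end by justifying our choice of scheme structure. Let $W$ be the scheme-theoretic intersection $W^2_{2g-2}(\tC)\cap P^-$, which is the scheme considered in \cite{W1} and in \cite[\S1.1]{LN}. It is defined by the second Fitting ideal of $R^1q_*\cN$. In the notation of \S\ref{sec:pf}, its ideal at $L$ is generated by the minors of $A$ of size $n-2$.

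\begin{prop}
The schemes $W$ and $V^2$ agree at $L$ if and only if $L\notin V^4$. The equalities $T(\tC)=W$ and $T(W)=\tC$ both hold if $V^4=\emptyset$, and both fail otherwise.
\end{prop}

\begin{proof}
For $n=1$ both ideals are $R$. For $n=3$ both are generated by the entries of $A$.

Let $n\ge5$. For the generic alternating $n\times n$ matrix over $k$, the Pfaffians of size $n-1$ generate a prime ideal \cite{KL}. The minors of size $n-2$ vanish on its zero set, where the rank is at most $n-3$, so they belong to this ideal. They are homogeneous of degree $n-2$, which exceeds the degree $(n-1)/2$ of the Pfaffians. Specializing to $A$, we find that the ideal of $W$ is contained in $\fm I$. It therefore differs from $I$, by Nakayama's lemma.

If $V^4=\emptyset$, then $W=V^2$ and Theorem \ref{ThmA} applies. Otherwise $W$ is not contained in $V^2=T(\tC)$, and by \eqref{eq:sym} the curve $\tC$ is not contained in $T(W)$.
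\end{proof}

For $g=4$ the locus $V^4$ is empty by Clifford's theorem, so the two structures coincide. For $g\ge11$ it is never empty \cite{Be,DP}, so the Pfaffian structure is needed for every cover.

\end{document}
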